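\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Weil}{Weil}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\title{The defect of a cubic threefold by counting divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marquand and Viktorova expressed the defect of a cubic threefold $X$ with isolated singularities through the number of components of the curve of lines through a double point. We give a short proof of their formula which works directly with divisors: $X$ and $\bP^3$ share an open subset, and the defect is the difference between the numbers of prime divisors in its two complements. The proof also gives generators and relations for the group of Weil divisors modulo Cartier divisors. As an application we recover, with no classification of singularities, their theorem that the defect is positive exactly when $X$ contains a plane or a cubic scroll.
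\end{abstract}

\maketitle

\section{Introduction}

On a normal complex projective variety $X$, the Cartier divisors form a subgroup $\Cart(X)$ of the group $\Weil(X)$ of Weil divisors. We take both groups with integer coefficients. The \textbf{defect} of $X$ is
$$\sigma(X):=\dim_\bQ\big((\Weil(X)/\Cart(X))\otimes\bQ\big),$$
so that $X$ is $\bQ$-factorial precisely when $\sigma(X)=0$.

This note concerns the case of a cubic threefold. There the defect enters the study of intermediate Jacobian fibrations (\cite{MV}, \cite{DMS}) and of finite group actions \cite{CMTZ}. Nodal cubics were treated by Finkelnberg and Werner \cite{FW}, and the general formula is due to Marquand and Viktorova.

\begin{theorem}[{\cite[Theorem 1.1]{MV}}]\label{thm:main}
Suppose that the cubic threefold $X\subset\bP^4$ has isolated singularities and is not a cone over a cubic surface. If $q$ is any singular point of $X$, and the curve $C_q$ of lines in $X$ through $q$ has $k$ irreducible components, then
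$$\sigma(X)=\begin{cases}
k-1 & \text{if } \corank(q)\neq 2,\\
k-2 & \text{if } \corank(q)=2.
\end{cases}$$
\end{theorem}

The only earlier proof that we know, that of \cite{MV}, is cohomological. Since the singularities of $X$ are rational, a theorem of Namikawa and Steenbrink \cite[Theorem 3.2]{NS} gives $\sigma(X)=b_4(X)-b_2(X)$. The number $b_4(X)$ is then found from an isomorphism $Bl_qX\cong Bl_{C_q}\bP^3$, the cohomology of the two exceptional divisors, two Mayer--Vietoris sequences, and a comparison of weights of mixed Hodge structures. Finally, $b_2(X)=1$ by the Lefschetz theorem.

Of these ingredients we keep only the last, in the form $\Pic(X)=\bZ\cdot\calO_X(1)$. Projection from $q$ identifies an open subset $U\subset X$ with the complement of a quadric in $\bP^3$. There are $k$ prime divisors of $X$ outside $U$. In $\bP^3$ there are two if $\corank(q)=2$, and one otherwise. The Lefschetz theorem identifies the Cartier divisors on $X$ with the divisors on $\bP^3$, and so the defect is the difference of the two counts.

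Computing divisor classes by removing a hypersurface is a classical device. It goes back to Nagata \cite{Nagata}, and is the standard way to find the class group of a quadric \cite[Proposition II.6.5 and Exercise II.6.5]{Har}. Our contribution is to observe that it proves Theorem \ref{thm:main} for all types of singularities at once. It also yields an integral presentation of $\Weil(X)/\Cart(X)$. Generators and relations of the same kind appear for particular cubics in \cite[\S 2]{CMTZ}, where the defect itself is obtained by quoting Theorem \ref{thm:main}.

We also include a short derivation of the main geometric consequence of the formula.

\begin{theorem}[{\cite[Theorem 1.5]{MV}}]\label{thm:scroll}
A cubic threefold with isolated singularities has positive defect if and only if it contains a plane or a rational normal cubic scroll.
\end{theorem}

Here we follow the plan of \cite[\S 4]{MV}: one looks for a line, a conic or a twisted cubic in $C_q$, and in the last case passes to a determinantal equation, as in \cite{Dol} and \cite{HT}. We use a degree count in place of the classification of singularities \cite{Vik}, and find the scroll by linear algebra. A different argument, by Mori theory, is sketched in \cite[Remark 4.6]{MV}.

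\subsection*{Outline}
In \S\ref{sec:prelim} we fix notation and state the Lefschetz theorem. Theorem \ref{thm:main} is proved in \S\ref{sec:defect} (Theorem \ref{thm:precise}). The application, Theorem \ref{thm:scroll}, occupies \S\ref{sec:scroll}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $X$ and $q$ are as in Theorem \ref{thm:main}. As $X$ is a hypersurface that is regular in codimension one, it is normal. Being connected, it is also irreducible.

\subsection{Projection from a singular point}\label{subsec:proj}
Place $q$ at $[0:0:0:0:1]$. Then $X$ is defined by
$$f=x_4g_2+g_3,$$
with $g_i\in\bC[x_0,\dots,x_3]$ a form of degree $i$. We have $g_2\neq0$ because $X$ is not a cone, and $g_2,g_3$ are coprime because $f$ is irreducible. Put
$$Q_q:=V(g_2)\subset\bP^3,\qquad C_q:=V(g_2,g_3)\subset\bP^3.$$
Thus $C_q$ has pure dimension one. Since $f(sx,t)=s^2(tg_2(x)+sg_3(x))$, its points are the lines in $X$ through $q$. Irreducible components are always taken reduced and counted without multiplicity.

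The \textbf{corank} of $q$ is $4-\rank(g_2)$. A quadratic form is a square if it has rank $1$, a product of two independent linear forms if it has rank $2$, and irreducible if it has higher rank. Writing $Q_1,\dots,Q_r$ for the irreducible components of $Q_q$, we therefore have
\begin{equation}\label{eq:r}
r=2\ \text{ if }\corank(q)=2,\qquad r=1\ \text{ otherwise.}
\end{equation}

Let $U:=X\cap\{g_2\neq0\}$. Two facts can be read off from $f$.
\begin{enumerate}
\item[(a)] The set $U$ is the graph of $x_4=-g_3/g_2$. Hence projection from $q$ is an isomorphism $U\cong\bP^3\setminus Q_q$, and we regard $U$ as an open subset of both $X$ and $\bP^3$.
\item[(b)] The set $X\setminus U=\{g_2=g_3=0\}\subset\bP^4$ is the cone over $C_q$ with vertex $q$. Hence it is a union of $k$ distinct prime divisors $D_1,\dots,D_k$ of $X$, the cones over the components of $C_q$.
\end{enumerate}

\subsection{The Picard group}
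We use the following standard form of the Lefschetz theorem.

\begin{theorem}[{\cite[Expos\'e XII, Corollaire 3.7]{SGA2}}]\label{thm:lef}
If $Y\subset\bP^{n+1}$ is a hypersurface of dimension $n\geq3$, singular or not, then $\Pic(Y)$ is freely generated by $\calO_Y(1)$.
\end{theorem}

Over $\bC$ this is the weak Lefschetz theorem for $H^2(Y,\bZ)$. Indeed $H^1(Y,\calO_Y)=H^2(Y,\calO_Y)=0$, so the exponential sequence gives $\Pic(Y)\cong H^2(Y,\bZ)$.

\section{The divisors of $X$}\label{sec:defect}

Every divisor on $\bP^3$ can be written as $\dv_{\bP^3}(h)$, where $h$ is a quotient of two nonzero forms in $x_0,\dots,x_3$, possibly of different degrees, and $h$ is unique up to a scalar. By (a), neither form vanishes identically on $X$, so $h$ is also a nonzero rational section of $\calO_X(\deg h)$. This defines a homomorphism
$$c\colon\Weil(\bP^3)\longrightarrow\Cart(X),\qquad \dv_{\bP^3}(h)\longmapsto\dv_X(h).$$
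The two divisors have the same equation on $U$, so
\begin{equation}\label{eq:restrict}
c(Z)|_U=Z|_U\qquad\text{for all }Z\in\Weil(\bP^3).
\end{equation}
In particular, by (b), each $c(Q_j)$ is a combination of $D_1,\dots,D_k$.

\begin{theorem}\label{thm:precise}
The sequence
$$0\longrightarrow\bigoplus_{j=1}^r\bZ Q_j\stackrel{c}{\longrightarrow}\bigoplus_{i=1}^k\bZ D_i\longrightarrow\Weil(X)/\Cart(X)\longrightarrow0$$
is exact. In particular $\sigma(X)=k-r$, which by \eqref{eq:r} is Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
\emph{On the right.} Given $D\in\Weil(X)$, let $Z$ be the closure of $D|_U$ in $\bP^3$. By \eqref{eq:restrict}, the divisor $D-c(Z)$ restricts to zero on $U$. It is therefore a combination of the $D_i$, and it has the same class as $D$ modulo $\Cart(X)$.

\emph{In the middle.} The composite is zero, since $c$ takes values in $\Cart(X)$. Conversely, suppose that $D=\sum a_iD_i$ is Cartier. By Theorem \ref{thm:lef} we have $D=\dv_X(x_0^m\varphi)$ for some $m\in\bZ$ and $\varphi\in\bC(X)^*$. As $\bC(X)=\bC(\bP^3)$ by (a), this says that $D=c(Z)$ with $Z=\dv_{\bP^3}(x_0^m\varphi)$. Now $Z|_U=D|_U=0$ by \eqref{eq:restrict}, so $Z$ is a combination of the $Q_j$.

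\emph{On the left.} If $\dv_X(h)=0$, then $\calO_X(\deg h)$ is trivial, so $\deg h=0$. Thus $h$ is a regular function on the projective variety $X$. It is therefore constant, and $\dv_{\bP^3}(h)=0$.
\end{proof}

\begin{example}
The cubic $x_4x_0x_1+x_2^3+x_3^3=0$ has three $D_4$ singularities. The quadric $Q_q$ consists of the planes $x_0=0$ and $x_1=0$, and $C_q$ consists of six lines, three in each plane. Hence $\Weil(X)/\Cart(X)$ is generated by six planes $D_i$, with the relations $D_1+D_2+D_3=0$ and $D_4+D_5+D_6=0$. It is free of rank $4$, in agreement with the defect recorded in \cite[\S 2]{CMTZ}.
\end{example}

\begin{remark}
Isolatedness of the singularities was used only to see that $X$ is normal, and the degree only in \eqref{eq:r}. The same proof gives the exact sequence, over any algebraically closed field, for every normal hypersurface $V(x_{n+1}g_{d-1}+g_d)\subset\bP^{n+1}$ with $n\geq3$, $d\geq2$ and $g_{d-1}\neq0$. Such hypersurfaces are called monoids (see \cite{JLP}). The numbers $k$ and $r$ then count the components of $V(g_{d-1},g_d)$ and of $V(g_{d-1})$ in $\bP^n$.
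\end{remark}

\section{Planes and cubic scrolls}\label{sec:scroll}

In this section $X$ is any cubic threefold with isolated singularities, and we prove Theorem \ref{thm:scroll}. A \textbf{rational normal cubic scroll} is a surface defined, in suitable coordinates $y_0,\dots,y_4$ on $\bP^4$, by the $2\times2$ minors of
\begin{equation}\label{eq:scroll}
\begin{pmatrix}y_0&y_1&y_3\\ y_1&y_2&y_4\end{pmatrix}.
\end{equation}
We begin with the easier implication.

\begin{lemma}\label{lem:easy}
If $X$ contains a surface $\Sigma$ that is a plane or a rational normal cubic scroll, then $\sigma(X)>0$.
\end{lemma}

\begin{proof}
A general hyperplane section $S$ of $X$ is a smooth cubic surface, and $\Gamma=\Sigma\cap S$ is a smooth rational curve of degree $d\in\{1,3\}$. By adjunction, $\Gamma^2=d-2$ on $S$. If $\Sigma$ were $\bQ$-Cartier, then by Theorem \ref{thm:lef} the class of $\Gamma$ would be a rational multiple of the hyperplane class, giving $\Gamma^2=d^2/3$. But $d-2\neq d^2/3$.
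\end{proof}

For the converse, the scroll will come from a determinantal equation (compare \cite{HT}).

\begin{lemma}\label{lem:det}
Suppose that $X$ is not a cone, and that $X=V(\det A)$ for a $3\times3$ matrix $A$ of linear forms. Then $X$ contains a plane or a rational normal cubic scroll.
\end{lemma}

\begin{proof}
The matrix $A$ vanishes at no point of $\bP^4$, since $X$ would be a cone with vertex at such a point. Wherever $A$ has rank $1$, all its cofactors vanish and $X$ is singular. So there are finitely many such points, and we may choose a two-dimensional subspace of $\bC^3$ that is not the left kernel of $A$ at any of them. After constant row operations, this subspace is spanned by the first two basis vectors. The first two rows of $A$ then form a matrix $B=(b_{ij})$ that vanishes at no point of $\bP^4$.

The six entries of $B$ thus span the five-dimensional space of linear forms, and satisfy a nontrivial relation $\sum\lambda_{ij}b_{ij}=0$, unique up to a scalar. By constant operations on the columns and the first two rows of $A$, we can replace $(\lambda_{ij})$ with any $2\times3$ matrix of the same rank. If the rank is $1$, we make the relation $b_{11}=0$, and then $X$ contains the plane $b_{12}=b_{13}=0$. If the rank is $2$, we make it $b_{12}=b_{21}$, and then $B$ has the form \eqref{eq:scroll}. Expanding $\det A$ along the third row shows that $X$ contains the scroll defined by $B$.
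\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scroll}]
By Lemma \ref{lem:easy}, it remains to find a plane or a scroll when $\sigma(X)>0$. In that case $X$ is singular. Every cubic surface contains a line, so a cone over one contains a plane. We may therefore assume that $X$ is not a cone, choose a singular point $q$, and use the notation of \S\ref{subsec:proj}. Theorem \ref{thm:precise} gives $k>r$.

If $C_q$ contains a line, the cone over it is a plane in $X$. This always happens when $\rank(g_2)\leq2$. Indeed, $C_q$ is then set-theoretically a union of $r$ plane cubics, and since $k>r$ one of them has at least two components.

Assume now that $g_2$ is irreducible and that $C_q$ contains no line. As $C_q$ has degree $6$ and $k\geq2$, it has a component $\Gamma$ of degree $2$ or $3$.

Suppose that $\Gamma$ lies in a plane $V(l)\subset\bP^3$. Then $\Gamma$ is contained in the conic $V(l,g_2)$, so it equals this conic and has ideal $(l,g_2)$. Write $g_3=al+bg_2$, with $a$ quadratic and $b$ linear in $x_0,\dots,x_3$. Then $f=(x_4+b)g_2+al$ vanishes on the plane $x_4+b=l=0$.

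Otherwise $\Gamma$ is a twisted cubic, and its ideal is generated by the $2\times2$ minors of a $2\times3$ matrix of linear forms. This ideal contains $g_2$ and $g_3$, so $f=x_4g_2+g_3$ is a combination of the three minors whose coefficients are linear forms in $x_0,\dots,x_4$. Adjoining these coefficients, with suitable signs, as a third row expresses $f$ as a determinant. Lemma \ref{lem:det} now applies.
\end{proof}

\end{document}
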